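\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary identities for the structure function]{Elementary derivations of two identities for the structure function of random matrix ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester determined the coefficient of $|k|^{11}$ in the bulk structure function of the circular $\beta$-ensemble by combining a seventh order differential equation at $\beta=6$, obtained by computer algebra, with a polynomial ansatz and perturbative results about other values of $\beta$. We derive it directly from the eigenvalue density. One integration by parts gives a three-term recurrence valid for all $N$ and all $\beta>0$. Its scaling limit generates every coefficient of the small $|k|$ expansion, and the arithmetic leading to order eleven is displayed in full. We also give a short proof of the identity of Br\'ezin--Hikami, Okuyama and Forrester expressing a covariance in the Gaussian unitary ensemble through the Laguerre kernel. It is read off from a single Gaussian integral.
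\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Background to the structure function --- small wavenumber}\label{S1.1}
The circular $\beta$-ensemble consists of $N$ points $z_j=e^{i\theta_j}$, $j=0,\dots,N-1$, with probability density proportional to
\begin{equation}\label{W}
W=\prod_{0\le j<l\le N-1}|z_j-z_l|^\beta .
\end{equation}
By rotation invariance, two-point quantities can be computed with $z_0=1$ held fixed. We write $\langle\cdot\rangle$ for the resulting average over $\theta_1,\dots,\theta_{N-1}$. Scaling to unit density and repeating periodically gives the positive measure on $\mathbb R$
\begin{equation}\label{mu}
\mu_N=\Big\langle\sum_{j=0}^{N-1}\sum_{l\in\mathbb Z}\delta_{N\theta_j/2\pi+lN}\Big\rangle .
\end{equation}
On $(-N/2,N/2)$ this is a unit mass at the origin plus the scaled two-point correlation function. Its bulk limit, taken against continuous functions of compact support, is $\mu_\infty(dr)=(\delta(r)+\rho_{(2),\infty}(r,0))\,dr$. The structure function is the Fourier transform, in the sense of tempered distributions,
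\begin{equation}\label{Sdef}
S(k;\beta)=\int_{-\infty}^\infty e^{ikr}\big(\mu_\infty(dr)-dr\big).
\end{equation}
As in \cite{Fo21}, the bulk limit is part of the definition; see \cite{KS09,QV25,AN26} for its construction at general $\beta$. Our argument applies equally to the limit along any subsequence.

Forrester, Jancovici and McAnally \cite{FJM01} conjectured that the coefficients in the expansion of $\pi\beta S(k;\beta)/|k|$ in powers of $|k|$ are polynomials in $2/\beta$, and on this basis found them up to order nine. Loop equations give another route to the low orders \cite{WF15,FS23}. The next coefficient is the first of the two results stated in the introduction of \cite{Fo21}.

\begin{proposition}[{\cite[Prop.~1]{Fo21}}]\label{P1}
Let $\beta>0$ and $x=\beta/2$. The coefficient of $|k|^{10}$ in $\pi\beta S(k;\beta)/|k|$ equals
\begin{multline}\label{main}
\frac{(x-1)^2}{(2\pi x)^{10}}\Big(x^8-\frac{1523}{420}x^7+\frac{2529}{350}x^6-\frac{256189}{25200}x^5+\frac{142463}{12600}x^4\\
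-\frac{256189}{25200}x^3+\frac{2529}{350}x^2-\frac{1523}{420}x+1\Big).
\end{multline}
\end{proposition}

The derivation in \cite{Fo21}, which is the only one we know of, proceeds by interpolation in $\beta$. It takes the palindromic polynomial form from earlier work, leaving five unknown constants. Four conditions come from \cite{FJM01}, by way of the exact solution at $\beta=4$ and perturbation theory about $\beta=0$ and $\beta=4$. The fifth comes from $\beta=6$. There a six-dimensional integral formula for the two-point function is converted by computer algebra into a seventh order differential equation, whose solution is then expanded at infinity.

We use none of these inputs. Instead we work at arbitrary $\beta$ and obtain all the coefficients from one recurrence.

\begin{proposition}\label{P2}
Define polynomials $c_{n,j}=c_{n,j}(y)$, for $n\ge1$ and $j\ge0$, by $c_{n,0}=\delta_{n,1}$ and
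\begin{equation}\label{rec}
c_{n,j}=\frac yn\sum_{l\ge n}c_{l,j-1}+\frac{n-1}{j}\,c_{n-1,j-1}\qquad(j\ge1),
\end{equation}
where $c_{0,j}=0$. They vanish for $n>j+1$. Put $P_j=\sum_{n\ge1}c_{n,j}$. Then for every $\beta>0$,
\begin{equation}\label{series}
S(k;\beta)=\frac{|k|}{\pi\beta}\sum_{j=0}^\infty P_j(-2/\beta)\Big(\frac{|k|}{2\pi}\Big)^j,\qquad |k|<\frac{\pi}{28+8/\beta}.
\end{equation}
\end{proposition}

The proof, in \S\ref{S2.1} and \S\ref{S2.2}, consists of an integration by parts and dominated convergence. No attempt is made to optimise the range of $k$, since it has no bearing on the coefficients. Proposition \ref{P1} is then the evaluation of $P_{10}$, carried out in \S\ref{S2.3}.

The integration by parts follows Aomoto \cite{Ao87}. The system it produces is a circular relative of Forrester's differential-difference system \cite{Fo93}, \cite[\S4.6]{Fo10}, which also underlies \cite{Fo21}. In \cite{Fo21} that system is applied to a dual integral, available only for even $\beta$. We apply the method to (\ref{W}) itself, with the reciprocal of the characteristic polynomial in the role of a positive power. Fixing one eigenvalue in order to study $S(k;\beta)$ is a known device, used for example in \cite{FS23}. We were also guided by the infinite tridiagonal systems that Qu and Valk\'o \cite{QV25} derived from a stochastic differential equation for the pair correlation at general $\beta$; see also \cite{LQVV26}. No result of these papers is needed below.

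\subsection{Background to the structure function --- the GUE at finite $N$}\label{S1.2}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of the Gaussian unitary ensemble (GUE) with weight $e^{-\lambda^2}$, and set
\[
C_N(k_1,k_2)={\rm Cov}\Big(\sum_{j=1}^Ne^{ik_1\lambda_j},\ \sum_{j=1}^Ne^{-ik_2\lambda_j}\Big),
\]
with the covariance taken to be bilinear. Br\'ezin and Hikami \cite{BH97} found that $C_N(k,k)$ is an integral of the density of the Laguerre unitary ensemble with parameter $a=0$. In terms of the Laguerre polynomials $L_n$, the kernel of that ensemble is
\[
K_N^{(L)}(X,Y)=e^{-(X+Y)/2}\sum_{n=0}^{N-1}L_n(X)L_n(Y).
\]
The second result stated in the introduction of \cite{Fo21}, which builds on work of Okuyama \cite{Ok19}, is the extension to $k_1\ne k_2$.

\begin{proposition}[{\cite[Prop.~2]{Fo21}}]\label{P3}
Let $H^{(L)}(t_1,t_2)=\frac12(t_1+t_2)K_N^{(L)}(t_1^2/2,t_2^2/2)$. For all $N\ge1$ and $k_1,k_2\in\mathbb C$,
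\begin{equation}\label{cov}
C_N(k_1,k_2)=\int_0^{k_2}H^{(L)}(k_1-k_2+s,s)\,ds .
\end{equation}
\end{proposition}

The proof in \cite{Fo21}, following \cite{Ok19}, applies a second order operator to the Fourier transform of the squared Hermite kernel. It uses a differential identity for that kernel, and the Christoffel--Darboux formulas for both the Hermite and the Laguerre polynomials. In Section \ref{S3} these are replaced by one derivative of a Gaussian generating function. The idea that GUE averages simplify on summing over $N$ is due to Harer and Zagier \cite{HZ86}, and was applied to two-point functions by Morozov and Shakirov \cite{MS09}. Here each of the two factors of the kernel is given its own generating variable.

\section{A recurrence for the bulk structure function}\label{S2}
Throughout this section $N\ge2$, $x=\beta/2$ and $y=-1/x$.

\subsection{The method}\label{S2.1}
For $|s|<1/2$ introduce
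\[
X_j=\frac{sz_j}{1+s(1-z_j)},\qquad A_n(s)=\langle X_1X_2\cdots X_n\rangle\quad(1\le n\le N-1),
\]
with $A_0=1$ and $A_N=0$. Note that $X_0=s$. Write $D_j=z_j\,\partial/\partial z_j=-i\,\partial/\partial\theta_j$. From $X_j/(1+X_j)=sz_j/(1+s)$ we get
\begin{gather}
D_jX_j=X_j(1+X_j)=s(1+s)\frac{\partial X_j}{\partial s},\label{id1}\\
(X_1-X_j)\frac{z_1+z_j}{z_1-z_j}=X_1+X_j+2X_1X_j .\label{id2}
\end{gather}

\begin{proposition}\label{P4}
For $1\le n\le N-1$,
\begin{equation}\label{dd}
\frac{s(1+s)}{nx}A_n'+(N-n)A_n+(N-n-1)A_{n+1}+(n+1)sA_n+nsA_{n-1}=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $D_1W=xW\sum_{j\ne1}(z_1+z_j)/(z_1-z_j)$. Since $\beta>0$, each term is integrable and $W$ is absolutely continuous in $\theta_1$. Put $Y=X_2\cdots X_n$. The integral of $D_1\big((X_1-s)YW\big)$ over all the angles vanishes, and by (\ref{id1}) and symmetry this reads
\begin{equation}\label{ibp}
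\frac{s(1+s)}{n}A_n'+x\sum_{j\ne1}T_j=0,\qquad T_j=\Big\langle(X_1-s)\,Y\,\frac{z_1+z_j}{z_1-z_j}\Big\rangle .
\end{equation}
As $X_0=s$, (\ref{id2}) gives $T_0=(1+2s)A_n+sA_{n-1}$.

For $j\ge2$ the fraction in $T_j$ is odd under $z_1\leftrightarrow z_j$, so $(X_1-s)Y$ may be replaced by its odd part. That part is $\frac s2(X_1-X_j)Y/X_j$ for $j\le n$, and $\frac12(X_1-X_j)Y$ for $j>n$. Hence, by (\ref{id2}),
\[
T_j=s(A_{n-1}+A_n)\quad(2\le j\le n),\qquad T_j=A_n+A_{n+1}\quad(n<j\le N-1).
\]
Substituting in (\ref{ibp}) gives (\ref{dd}).
\end{proof}

\subsection{The bulk scaling limit}\label{S2.2}
The Fourier coefficients of $\mu_N$ are
\[
S_N(m)=\Big\langle\sum_{j=0}^{N-1}z_j^m\Big\rangle=1+(N-1)\langle z_1^m\rangle,
\]
and they are even in $m$ by reflection symmetry. Define numbers $a_{n,j}$, depending on $N$, by
\begin{equation}\label{adef}
A_n(s)=(-1)^n\sum_{j\ge0}j!\,a_{n,j}\,(s/N)^{j+1}\qquad(n\ge1),
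\end{equation}
and put $a_{0,j}=0$. Since $A_n={\rm O}(s^n)$, we have $a_{n,j}=0$ for $n>j+1$. Now $X_1=\sum_{j\ge0}s^{j+1}z_1(z_1-1)^j$, while $z_1^m=\sum_j\binom{m-1}{j}z_1(z_1-1)^j$ for $m\ge1$. Therefore
\begin{equation}\label{SN}
S_N(m)=1-\Big(1-\frac1N\Big)\sum_{j=0}^{m-1}a_{1,j}\prod_{l=1}^j\frac{m-l}{N}\qquad(m\ge1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
The coefficient of $s$ in (\ref{dd}) with $n=1$ gives $a_{1,0}=N/(N-1+1/x)$. For $j\ge1$, the coefficient of $s^{j+1}$ gives
\begin{equation}\label{arec}
\Big(1-\frac nN+\frac{j+1}{nxN}\Big)a_{n,j}-\Big(1-\frac{n+1}{N}\Big)a_{n+1,j}=b_{n,j},
\end{equation}
where
\[
b_{n,j}=\frac yn\,a_{n,j-1}+\frac{n\,a_{n-1,j-1}-(n+1)\,a_{n,j-1}}{j}.
\]

\smallskip\noindent\emph{Limits of the coefficients.}
By induction on $j$, and for each $j$ by downward induction from $n=j+1$, (\ref{arec}) shows that every $a_{n,j}$ converges as $N\to\infty$. Denote the limit by $nc_{n,j}$. Then $c_{n,0}=\delta_{n,1}$ and
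\[
nc_{n,j}-(n+1)c_{n+1,j}=y\,c_{n,j-1}+\frac{n(n-1)c_{n-1,j-1}-(n+1)n\,c_{n,j-1}}{j}.
\]
On summing over the index from $n$ upwards, the left side and the last term telescope, and we obtain (\ref{rec}).

\smallskip\noindent\emph{A uniform bound.}
Let $n\le j+1\le N/2$. The first bracket in (\ref{arec}) is at least $1/2$ and exceeds the second, which is nonnegative. So $|a_{n,j}|\le|a_{n+1,j}|+2|b_{n,j}|$. With $M_j=\max_n2^n|a_{n,j}|$ we have
\[
2^n|b_{n,j}|\le\Big(\frac1x+\frac{3n+1}{j}\Big)M_{j-1}\le\Big(\frac1x+7\Big)M_{j-1}.
\]
Thus $M_j\le\frac12M_j+2(7+1/x)M_{j-1}$, that is, $M_j\le CM_{j-1}$ with $C=28+8/\beta$. Since $M_0\le4$, it follows that $|a_{1,j}|\le2C^j$ for $j+1\le N/2$.

For $1\le m\le N/2C$, the $j$th term of the sum in (\ref{SN}) is therefore at most $2^{1-j}$ in modulus. By dominated convergence, uniformly in this range of $m$,
\begin{equation}\label{lim}
S_N(m)=\sigma(m/N)+{\rm o}(1),\qquad
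\sigma(\kappa):=1-\sum_{j\ge0}c_{1,j}\kappa^j=\frac\kappa x\sum_{j\ge0}P_j(y)\kappa^j .
\end{equation}
The last equality uses $c_{1,0}=1$ and the case $n=1$ of (\ref{rec}), namely $c_{1,j+1}=yP_j$.

\smallskip\noindent\emph{Passage to the Fourier transform.}
Let $h$ be a Schwartz function such that $\hat h(k)=\int h(r)e^{ikr}dr$ is supported in $|k|<\pi/C$. Poisson summation in (\ref{mu}), followed by (\ref{lim}), gives
\begin{equation}\label{poisson}
\int h\,d\mu_N-\hat h(0)=\frac1N\sum_{m\ne0}\hat h\Big(\frac{2\pi m}{N}\Big)S_N(m)
\ \longrightarrow\ \frac1{2\pi}\int\hat h(k)\,\sigma\Big(\frac{|k|}{2\pi}\Big)dk .
\end{equation}
Choose one such $h$ with $h\ge0$ everywhere and $h\ge1$ on $[0,1]$. Translating $h$ only multiplies $\hat h$ by a phase, so the equality in (\ref{poisson}) bounds $\mu_N([r,r+1])$ uniformly in $r$ and $N$. The convergence $\mu_N\to\mu_\infty$ therefore extends to all Schwartz test functions. Now (\ref{poisson}) says that $S(k;\beta)=\sigma(|k|/2\pi)$ for $|k|<\pi/C$, which is (\ref{series}).
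\end{proof}

\subsection{The coefficient of $|k|^{11}$}\label{S2.3}
Induction in (\ref{rec}) gives $c_{j+1,j}=1$, and $c_{j,j}=y$ for $j\ge1$. For the remaining entries write $c_{n,j}=y(1+y)\gamma_{n,j}$, $1\le n\le j-1$. Then (\ref{rec}) becomes
\begin{equation}\label{grec}
\gamma_{n,j}=\frac1n\Big(1+y\sum_{l=n}^{j-2}\gamma_{l,j-1}\Big)+\frac{n-1}{j}\,\gamma_{n-1,j-1},
\end{equation}
and for $j\ge1$
\begin{equation}\label{Pj}
P_j=(1+y)\Big(1+y\sum_{n=1}^{j-1}\gamma_{n,j}\Big).
\end{equation}

\begin{table}[p]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{rrr|rrrrrrrrr}
$j$&$d_j$&$n$&$1$&$y$&$y^2$&$y^3$&$y^4$&$y^5$&$y^6$&$y^7$&$y^8$\\ \hline
2&1&1&1\\ \hline
3&6&1&6&6\\
&&2&5\\ \hline
4&12&1&12&22&12\\
&&2&9&8\\
&&3&9\\ \hline
5&60&1&60&150&150&60\\
&&2&42&67&32\\
&&3&38&31\\
&&4&42\\ \hline
6&60&1&60&182&248&182&60\\
&&2&40&86&74&26\\
&&3&34&49&21\\
&&4&34&26\\
&&5&40\\ \hline
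7&840&1&840&2912&4802&4802&2912&840\\
&&2&540&1400&1623&1029&302\\
&&3&440&848&646&202\\
&&4&414&553&217\\
&&5&440&320\\
&&6&540\\ \hline
8&10080&1&10080&38568&72396&87456&72396&38568&10080\\
&&2&6300&18612&25929&22119&11754&3072\\
&&3&4980&11536&11753&6539&1714\\
&&4&4500&7998&5526&1560\\
&&5&4500&5670&2070\\
&&6&4980&3480\\
&&7&6300\\ \hline
9&30240&1&30240&124920&257592&353022&353022&257592&124920&30240\\
&&2&18480&60196&95076&97069&69459&33058&7968\\
&&3&14280&37668&45970&34095&15935&3762\\
&&4&12540&26746&24614&12236&2884\\
&&5&12048&20132&12858&3322\\
&&6&12540&15090&5190\\
&&7&14280&9660\\
&&8&18480\\ \hline
10&302400&1&302400&1328880&2944120&4413000&4997440&4413000&2944120&1328880&302400\\
&&2&181440&638160&1105052&1271562&1086632&698982&309020&70080\\
&&3&137760&400952&554472&489578&304428&128846&28476\\
&&4&118440&287724&316980&208940&86700&18496\\
&&5&110640&221680&188220&85040&18180\\
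&&6&110640&176160&105540&25260\\
&&7&118440&137340&44940\\
&&8&137760&90720\\
&&9&181440\\ \cline{3-12}
&&sum&1398960&3281616&5259324&6493380&6493380&5259324&3281616&1398960&302400
\end{tabular}
\medskip
\caption{Coefficients of the polynomials $d_j\gamma_{n,j}(y)$, where $d_j$ is a common denominator. Each block follows from the preceding one by (\ref{grec}). The last line is the sum of the block $j=10$.}\label{T1}
\end{table}

\begin{proof}[Proof of Proposition \ref{P1}]
Table \ref{T1} lists every $\gamma_{n,j}$ with $j\le10$. A typical step is
\[
60\,\gamma_{3,6}=\tfrac13\big(60+y(38+31y+42)\big)+\tfrac26\big(42+67y+32y^2\big)=34+49y+21y^2 .
\]
Inserting the last line of the table in (\ref{Pj}), and taking out a second factor $1+y$, we find
\begin{multline*}
302400\,P_{10}(y)=(1+y)^2\big(302400(1+y^8)+1096560(y+y^7)\\
+2185056(y^2+y^6)+3074268(y^3+y^5)+3419112\,y^4\big).
\end{multline*}
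After division by $302400$, the five constants are
\[
1,\qquad\frac{1523}{420},\qquad\frac{2529}{350},\qquad\frac{256189}{25200},\qquad\frac{142463}{12600}.
\]
By (\ref{series}) the required coefficient is $(2\pi)^{-10}P_{10}(-1/x)$, and this is (\ref{main}).
\end{proof}

\begin{remark}
1. Induction in (\ref{grec}) shows that $\gamma_{n,j}$ has degree $j-1-n$ and positive coefficients. So for every $j$, $P_j(-2/\beta)$ is a polynomial of degree $j$ in $2/\beta$ whose coefficients alternate in sign.

2. The duality $\beta\leftrightarrow4/\beta$ was not used. It predicts that each $\gamma_{1,j}=P_{j-1}/(1+y)$ is palindromic, and so gives an independent check on every block of Table \ref{T1}. A further check is $P_{10}(-1/2)=1/20$, which agrees with the classical formula $4\pi S(k;4)/|k|=1-\frac12\log(1-|k|/2\pi)$ for small $|k|$.
\end{remark}

\section{The covariance for the GUE}\label{S3}
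Let $\psi_n$ be the orthonormal Hermite functions for the weight $e^{-\lambda^2}$. We need three classical facts. The GUE is determinantal with kernel $K_N(\lambda,\lambda')=\sum_{n<N}\psi_n(\lambda)\psi_n(\lambda')$; see \cite[Ch.~5]{Fo10}. For $-1<u<1$, Mehler's formula \cite[\S18.18]{DLMF} reads
\begin{equation}\label{mehler}
\sum_{n\ge0}u^n\psi_n(\lambda)\psi_n(\lambda')=\frac1{\sqrt{\pi(1-u^2)}}\exp\Big(-\frac{1-u}{1+u}\,\frac{\xi^2}2-\frac{1+u}{1-u}\,\frac{\eta^2}2\Big),
\end{equation}
where $\xi=(\lambda+\lambda')/\sqrt2$ and $\eta=(\lambda-\lambda')/\sqrt2$. Finally, the Laguerre polynomials have the generating function \cite[\S18.12]{DLMF}
\begin{equation}\label{lag}
\sum_{n\ge0}w^nL_n(X)=\frac1{1-w}\exp\Big(-\frac{Xw}{1-w}\Big),\qquad|w|<1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P3}]
Both sides of (\ref{cov}) are entire, so we may take $k_1,k_2$ real. Put
\[
I_{mn}(k)=\int_{-\infty}^\infty e^{ik\lambda}\psi_m(\lambda)\psi_n(\lambda)\,d\lambda,\qquad F_{mn}=I_{mn}(k_1)I_{mn}(-k_2).
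\]
The determinantal form of the one- and two-point correlations gives
\begin{equation}\label{CN}
C_N(k_1,k_2)=\sum_{n<N}I_{nn}(k_1-k_2)-\sum_{m,n<N}F_{mn}.
\end{equation}

The series (\ref{mehler}) converges in $L^2(\mathbb R^2)$. We may therefore multiply two copies of it, with parameters $u$ and $v$, and integrate term by term against $e^{ik_1\lambda-ik_2\lambda'}$. The integral factorises into Gaussian integrals over $\xi$ and $\eta$, with the result
\begin{equation}\label{G}
G:=\sum_{m,n\ge0}u^mv^nF_{mn}
=\frac1{1-uv}\exp\Big(-\frac{(1+u)(1+v)(k_1-k_2)^2+(1-u)(1-v)(k_1+k_2)^2}{8(1-uv)}\Big).
\end{equation}
At $k_2=0$ we have $F_{mn}=\delta_{mn}I_{nn}(k_1)$, and comparison of (\ref{G}) with (\ref{lag}) shows that $I_{nn}(k)=e^{-k^2/4}L_n(k^2/2)$. Hence
\begin{equation}\label{diag}
\sum_{n<N}F_{nn}=K_N^{(L)}(k_1^2/2,k_2^2/2).
\end{equation}

Now apply $\partial=\partial/\partial k_1+\partial/\partial k_2$, which annihilates functions of $k_1-k_2$. From (\ref{G}),
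\[
\frac{\partial G}{(1-u)(1-v)}=-\frac{k_1+k_2}{2}\,\frac{G}{1-uv}.
\]
As $G$ is analytic in all four variables for $|u|,|v|<1$, we can equate the coefficients of $u^{N-1}v^{N-1}$. The left side gives a sum over a square and the right side a sum over its diagonal:
\[
\partial\sum_{m,n<N}F_{mn}=-\frac{k_1+k_2}{2}\sum_{n<N}F_{nn}.
\]
By (\ref{CN}) and (\ref{diag}) this says that $\partial C_N=H^{(L)}$. Also $C_N(k,0)=0$, because the second linear statistic is then constant. Integrating along the segment from $(k_1-k_2,0)$ to $(k_1,k_2)$ gives (\ref{cov}).
\end{proof}

\begin{remark}
Setting $k_1=k_2=k$ recovers the formula of \cite{BH97}, $C_N(k,k)=\int_0^kt\,K_N^{(L)}(t^2/2,t^2/2)\,dt$.
\end{remark}

\end{document}
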